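\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\dom}{\mathscr{P}^+}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cI}{\mathscr{I}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rmk}[Lem]{Remark}

\title[A short proof of the existence of root components]{A short proof of the
existence of root components for affine Kac--Moody Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

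\begin{document}

\maketitle

\section{Abstract}
Let $\g$ be an untwisted affine Kac--Moody Lie algebra. Jeralds and Kumar showed
that $V(\lambda+\mu-\beta)$ occurs in $V(\lambda)\otimes V(\mu)$ for every Wahl
triple $(\lambda,\mu,\beta)$. We give a short proof which treats all types together
and uses neither the finite dimensional case of the theorem nor the PRV components.
It consists of an explicit vector in a fundamental representation and one identity
for a Sugawara operator. The proof also verifies, in all types, the hypothesis under
which Jeralds and Kumar obtained the surjectivity of the Gaussian map. This settles
the cases in types $F_4$ and $G_2$ which they left open.

\section{Introduction}

Let $\g$ be the affine Kac--Moody Lie algebra attached to a finite dimensional
simple Lie algebra $\mathring{\g}$. Write $\Phi\supset\Phi^+$ for its roots and
positive roots, $\dom$ for its dominant integral weights, and $V(\lambda)$ for the
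irreducible module of highest weight $\lambda\in\dom$. The tensor product
$V(\lambda)\otimes V(\mu)$ always contains $V(\lambda+\mu)$, and one may ask when it
contains the {\it root component} $V(\lambda+\mu-\beta)$, for $\beta\in\Phi^+$.
Following \cite{JK}, call $(\lambda,\mu,\beta)\in(\dom)^2\times\Phi^+$ a
{\it Wahl triple} if
\begin{itemize}
\item[(P1)] $\lambda+\mu-\beta\in\dom$, and
\item[(P2)] $\lambda(\alpha_j^\vee)\geq1$ and $\mu(\alpha_j^\vee)\geq1$ for each
simple root $\alpha_j$ with $\beta-\alpha_j\in\Phi\cup\{0\}$.
\end{itemize}
Our purpose is to give a simpler proof of the main theorem of Jeralds and Kumar
(\cite{JK}, Theorem I).

\vskip1ex
\noindent
{\bf Theorem I.} {\it If $(\lambda,\mu,\beta)$ is a Wahl triple, then
$V(\lambda+\mu-\beta)\subset V(\lambda)\otimes V(\mu)$.}
\vskip1ex

As in \cite{JK}, $\S$3, `affine' means untwisted affine. (The statement fails for
$A_2^{(2)}$; cf.\ Remark \ref{remarks}.) The analogue for $\mathring{\g}$ was
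conjectured by Wahl \cite{Wah} and proved by Kumar \cite{Ku}. The proof in \cite{JK},
the only earlier one known to us, uses unitary representations of the Virasoro
algebra to reduce to $\beta=\gamma$ and $\beta=\delta-\gamma$, where $\gamma$ is a
positive root of $\mathring{\g}$. The first case is quoted from \cite{Ku}. The second
requires two general constructions and then a separate treatment of exceptional roots
in types $B$, $C$, $F_4$ and $G_2$, four of which are handled by the Kumar--Mathieu
theorem on PRV components.

We prove the following sharper statement, which implies Theorem I at once (cf.\
Theorem \ref{mainthm}). Here $v_\lambda,v_\mu$ are highest weight vectors and $\fn^-$
is the sum of the negative root spaces.

\vskip1ex
\noindent
{\bf Theorem II.} {\it If $(\lambda,\mu,\beta)$ is a Wahl triple, then
$$v_\lambda\otimes\g_{-\beta}v_\mu\not\subset
\fn^-\cdot\big(V(\lambda)\otimes V(\mu)\big).$$}

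The proof has two steps. In the first (Proposition \ref{shift}), one operator takes
the vector attached to $\beta+\delta$ to an explicit positive multiple of the vector
attached to $\beta$, modulo the image of $\fn^-$. So, among the real roots, only
those below $\delta$ need to be considered. In the second (Proposition \ref{base}),
we treat these roots and the imaginary roots by exhibiting a test vector. The main
simplification is to look for this vector in a single {\it fundamental}
representation $V(\Lambda_i)$, rather than in $V(\mu)$. There, all but one of the
required equations hold for formal reasons, and the last follows from a congruence
for the coefficient of $\alpha_i$ in a root. No exceptional roots remain. We use only
textbook facts, recalled in Sections 3 and 4.

Several ingredients come from earlier work. Lemma \ref{criterion} is a form of
Kostant's multiplicity criterion \cite{Kos}, combined with the usual monotonicity in
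$\mu$. Testing it on $X_{-\beta}v_\mu$ and on quadratic corrections of this vector is
the method of \cite{Ku} and \cite{JK}, $\S$8. Our vector \eqref{vector} is modelled
on the vectors in \cite{JK}, Proposition 8.5 and $\S$9.3. The operator of the first
step is the Goddard--Kent--Olive operator $L_1$ \cite{GKO}. Such operators were used
to shift components by $\delta$ in \cite{KW}, \cite{BrKu} and \cite{JK}, and the
computation closest to ours is \cite{JK}, Lemma 12.5. What we add is the passage to
$V(\Lambda_i)$, the use of the congruence, and the closed formula \eqref{Dformula}.

For real roots, Theorem II yields the `condition (b)' on which the geometric results
of \cite{JK} depend. That condition was left open there for $\mathring{\g}$ of type
$G_2$, and for type $F_4$ except in the case of the Borel subgroup. Thus we also
obtain the following (cf.\ Corollary \ref{gauss}).

\vskip1ex
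\noindent
{\bf Corollary III.} {\it The cohomology vanishing and the surjectivity of the
Gaussian map in \cite{JK}, Theorem III and Corollary IV, hold for every
$\mathring{\g}$ and every standard parabolic subgroup.}

\section{Affine Lie algebras (Notation and Preliminaries)}

Our reference is \cite{Kac}. We have
$\g=\mathring{\g}\otimes\C[t,t^{-1}]\oplus\C K\oplus\C d=\fn^-\oplus\h\oplus\fn^+$,
and we set $\fb=\h\oplus\fn^+$. Writing $y(m)=y\otimes t^m$,
$$[y(m),y'(m')]=[y,y'](m+m')+m\,\delta_{m,-m'}(y|y')K .$$
The invariant form $(\cdot|\cdot)$ is normalized so that long roots have squared
length $2$. Let $\mathring{\h}$ and $\mathring{\Phi}\supset\mathring{\Phi}^+$ be the
Cartan subalgebra, the roots and the positive roots of $\mathring{\g}$. Then
\begin{equation}\label{roots}
\Phi\cup\{0\}=(\mathring{\Phi}\cup\{0\})+\Z\delta .
\end{equation}
The roots in $\Z\delta$ are imaginary. The others are real, and their root spaces are
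one dimensional. On the root lattice, $(\eta|\eta)>0$ unless $\eta\in\Z\delta$. We
write $\eta\leq\eta'$ if $\eta'-\eta$ is a nonnegative integral combination of simple
roots.

For $0\leq j\leq\ell$, let $\alpha_j$, $\Lambda_j$ and $e_j,f_j$ be the simple roots,
the fundamental weights and the Chevalley generators. We abbreviate
$\lambda_j=\lambda(\alpha_j^\vee)$. Put $\rho=\sum_j\Lambda_j$ and
$h^\vee=(\rho|\delta)$. The level of a weight $\lambda$ is
$\lambda(K)=(\lambda|\delta)$. For the real roots $\gamma$, fix $X_\gamma\in\g_\gamma$
such that $(X_\gamma|X_{-\gamma})=1$ and $X_{\alpha_j}=e_j$.

We use the following standard facts, where $\lambda,\mu\in\dom$.
\begin{itemize}
\item[(F1)] For $\beta\in\Phi^+$, the form pairs $\g_\beta$ and $\g_{-\beta}$
perfectly, and $yxv_\lambda=(y|x)(\lambda|\beta)v_\lambda$ for $y\in\g_\beta$,
$x\in\g_{-\beta}$ (\cite{Kac}, Theorem 2.2).
\item[(F2)] $V(\lambda)$ has a nondegenerate symmetric bilinear form satisfying
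$\langle xv,v'\rangle=\langle v,\sigma(x)v'\rangle$, where $\sigma$ is the
anti-involution of $\g$ which fixes $\h$ and exchanges $e_j$ and $f_j$
(\cite{Kac}, $\S$9.4).
\item[(F3)] The annihilator of $v_\lambda$ in $U(\fn^-)$ is
$\sum_jU(\fn^-)f_j^{\lambda_j+1}$ (\cite{Kac}, Corollary 10.4).
\item[(F4)] $V(\lambda)\otimes V(\mu)$ is a direct sum of modules $V(\nu)$,
$\nu\in\dom$ (\cite{Kac}, $\S$10.7).
\end{itemize}

From now on, $M:=V(\lambda)\otimes V(\mu)$.

\begin{Def}
A triple $(\lambda,\mu,\beta)\in(\dom)^2\times\Phi^+$ is {\it good} if
$v_\lambda\otimes xv_\mu\notin\fn^-M$ for some $x\in\g_{-\beta}$.
\end{Def}

This condition is symmetric in $\lambda$ and $\mu$, since
$xv_\lambda\otimes v_\mu+v_\lambda\otimes xv_\mu\in\fn^-M$.

\section{The Goddard--Kent--Olive operator}

Let $\{u_a\},\{u^a\}$ be dual bases of $\mathring{\g}$. The Casimir element
$\sum_au_au^a$ acts on $\mathring{\g}$ by $2h^\vee$. On any direct sum $V$ of
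integrable highest weight modules of level $\kappa$, we have the Sugawara operator
$$L_V=\frac{1}{\kappa+h^\vee}\sum_{m\geq0}\sum_au_a(-m)\,u^a(m+1).$$
It is $T_1/2(\kappa+h^\vee)$ in the notation of \cite{Kac}, $\S$12.8, and by Lemma
12.8 there,
\begin{equation}\label{sugawara}
[L_V,y(m)]=-m\,y(m+1),\qquad\text{for $y\in\mathring{\g}$, $m\in\Z$}.
\end{equation}
The right side does not involve the level. Hence the operator
$$D:=L_{V(\lambda)}\otimes1+1\otimes L_{V(\mu)}-L_M$$
on $M$ commutes with every $y(m)$. In particular, $D(\fn^-M)\subset\fn^-M$.

\begin{Prop}\label{shift}
Let $\beta\in\Phi^+$ be a real root such that $\nu:=\lambda+\mu-\beta\in\dom$. If
$(\lambda,\mu,\beta)$ is good, then so is $(\lambda,\mu,\beta+\delta)$.
\end{Prop}

\begin{proof}
Write $\beta=\gamma+k\delta$ with $\gamma\in\mathring{\Phi}$. Put $y=X_{-\gamma}$ and
$$w=v_\lambda\otimes y(-k)v_\mu,\qquad w'=v_\lambda\otimes y(-k-1)v_\mu .$$
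Let $\kappa$ be the level of $M$. We claim that
\begin{equation}\label{Dformula}
Dw'\equiv\frac{\kappa+(\nu+\rho|\beta)+\frac12(\beta|\beta)}{\kappa+h^\vee}\;w
\pmod{\fn^-M}.
\end{equation}
The coefficient is positive because $\nu$ is dominant. So $w'\in\fn^-M$ would imply
$w\in\fn^-M$, and the proposition follows from the claim.

The Sugawara operators kill $v_\lambda$ and $v_\mu$. So, by \eqref{sugawara}, the sum
of the first two terms of $D$ sends $w'$ to $(k+1)w$. In $L_Mw'$, we may discard the
terms whose left factor lies in $\fn^-$. With dual bases $\{h_a\},\{h^a\}$ of
$\mathring{\h}$, this leaves
$$(\kappa+h^\vee)L_Mw'\equiv\sum_ah_a\,h^a(1)\,w'
+\sum_{\alpha\in\mathring{\Phi}^+}X_\alpha\,X_{-\alpha}(1)\,w' .$$
Note that $b(v_\lambda\otimes xv_\mu)=v_\lambda\otimes[b,x]v_\mu$ for $b\in\fn^+$ and
$x\in\g$. Thus $h^a(1)w'=-\gamma(h^a)w$, and the first sum equals $-(\nu|\gamma)w$.
Likewise, the second sum equals $v_\lambda\otimes y'(-k)v_\mu$, where
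$y'=\sum_{\alpha\in\mathring{\Phi}^+}[X_\alpha,[X_{-\alpha},y]]$. (A central term in
the inner bracket is killed by the outer one.) Applying the Casimir element to $y$,
and using $X_{-\alpha}X_\alpha=X_\alpha X_{-\alpha}-[X_\alpha,X_{-\alpha}]$, we get
$$2h^\vee y=(\gamma|\gamma)y+2(\rho|\gamma)y+2y'.$$
Altogether,
$$(\kappa+h^\vee)Dw'\equiv
\Big((k+1)(\kappa+h^\vee)+(\nu|\gamma)-h^\vee+(\rho|\gamma)
+\tfrac12(\gamma|\gamma)\Big)w .$$
Since $(\nu+\rho|\delta)=\kappa+h^\vee$ and $(\gamma|\gamma)=(\beta|\beta)$, this is
\eqref{Dformula}.
\end{proof}

\section{A general result on tensor product decomposition}

\begin{Lem}\label{criterion}
Let $\lambda,\mu,\omega\in\dom$ with $\mu-\omega\in\dom$, and let $\beta\in\Phi^+$.
Suppose that some $v\in V(\omega)$ of weight $\omega-\beta$ satisfies
$$\g_\beta v\neq0\qquad\text{and}\qquad e_j^{\lambda_j+1}v=0\ \text{ for all $j$}.$$
Then $(\lambda,\mu,\beta)$ is good.
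\end{Lem}

\begin{proof}
Let $\tau$ be the anti-automorphism of $U(\fn^-)$ which is $-1$ on $\fn^-$. Define a
linear form on $M$ by
$$\phi(av_\lambda\otimes bv_\mu)=\langle v,\tau(a)\,b\,v_\omega\rangle,
\qquad\text{for $a,b\in U(\fn^-)$}.$$
The right side vanishes for $a\in U(\fn^-)f_j^{\lambda_j+1}$, because
$e_j^{\lambda_j+1}v=0$. It vanishes for $b\in U(\fn^-)f_j^{\mu_j+1}$, because
$\mu_j\geq\omega_j$. So $\phi$ is well defined, by (F3). It kills $\fn^-M$, since
$\tau(xa)b+\tau(a)xb=0$ for $x\in\fn^-$. Finally,
$\phi(v_\lambda\otimes xv_\mu)=\langle\sigma(x)v,v_\omega\rangle$ is nonzero for some
$x\in\g_{-\beta}$, since $\g_\beta v=\C v_\omega$.
\end{proof}

\section{Existence of root components for imaginary roots and for $\beta\leq\delta$}

For $\beta\in\Phi^+$, set
$$p_j(\beta)=\max\{p\geq0:\ \beta-p\alpha_j\in\Phi^+\cup\{0\}\}.$$
Let $\deg_j\eta$ be the coefficient of $\alpha_j$ in an element $\eta$ of the root
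lattice, and let $r_j=2/(\alpha_j|\alpha_j)\in\{1,2,3\}$. Thus
$(\Lambda_j|\eta)=(\deg_j\eta)/r_j$.

\begin{Lem}\label{string}
Let $\beta\in\Phi^+$ with $\beta\leq\delta$, and suppose that $p:=p_i(\beta)\geq2$.
Then:
\begin{itemize}
\item[(a)] $p\leq r_i$, \ $\beta(\alpha_i^\vee)=2p-r_i$ \ and \
$\deg_i\beta\equiv p\pmod{r_i}$.
\item[(b)] $p_j(\beta)\leq1$ for all $j\neq i$.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Put $\xi=\beta-p\alpha_i$. As $\mathring{\Phi}$ is reduced, \eqref{roots} shows
that $\xi\notin\Z\delta$, so $\xi$ is a positive real root. By the maximality of $p$,
it is the lowest member of the $\alpha_i$-string through $\beta$. Hence
$s:=-\xi(\alpha_i^\vee)\geq p\geq2$. We cannot have $\xi=k\delta-\alpha_i$, for then
$k\geq1$ and $\beta=k\delta+(p-1)\alpha_i\not\leq\delta$. Therefore, modulo $\delta$,
the roots $\xi$ and $\alpha_i$ are non-proportional elements of $\mathring{\Phi}$
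with Cartan integer $-s\leq-2$. This forces $(\xi|\xi)=s(\alpha_i|\alpha_i)$. So
$\xi$ is long and $s=r_i$, which gives the first two assertions. The third holds
because $(\deg_i\xi)/r_i=(\Lambda_i|\xi)=\Lambda_i(\xi^\vee)$ is an integer.

(b) Suppose that $p_j(\beta)\geq2$. By (a), both $\alpha_i$ and $\alpha_j$ are short.
Type $G_2$ has only one short simple root, so $r_i=r_j=2$. Now (a) gives
$(\beta|\alpha_i)=(\beta|\alpha_j)=1$. Then $\eta=\beta-\alpha_i-\alpha_j$ satisfies
$(\eta|\eta)=(\beta|\beta)-2+2(\alpha_i|\alpha_j)\leq0$, so $\eta\in\Z\delta$. This
contradicts $0<\deg_i\eta<\deg_i\delta$.
\end{proof}

\begin{Prop}\label{base}
Let $(\lambda,\mu,\beta)$ be a Wahl triple such that $\beta$ is imaginary or
$\beta\leq\delta$. Then $(\lambda,\mu,\beta)$ is good.
\end{Prop}

\begin{proof}
Write $p_j=p_j(\beta)$ and choose $i$ for which $p:=p_i$ is largest. Then $p\geq1$,
since the $e_j$ generate $\fn^+$. If $\beta$ is imaginary, then $p=1$ by
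\eqref{roots}. So, by Lemma \ref{string}(b), we always have $p_j\leq1$ for $j\neq i$.
Since root strings are unbroken, (P2) gives
\begin{equation}\label{bounds}
\lambda_i\geq1,\qquad\mu_i\geq1,\qquad\lambda_j\geq p_j\ \text{ for $j\neq i$}.
\end{equation}
We may also assume that $\lambda_i\geq p-1$. This is clear if $p\leq2$. Otherwise,
Lemma \ref{string}(a) gives $p=3=\beta(\alpha_i^\vee)$. Then $\lambda_i+\mu_i\geq3$ by
(P1), and we interchange $\lambda$ and $\mu$ if necessary.

We apply Lemma \ref{criterion} with $\omega=\Lambda_i$. Put $v_+=v_{\Lambda_i}$,
$r=r_i$ and $n=\deg_i\beta\geq p$. Since $f_jv_+=0$ for $j\neq i$,
\begin{equation}\label{levi}
\g_\eta v_+=0\qquad\text{for every root $\eta$ with $\deg_i\eta=0$}.
\end{equation}
Take $0\neq x\in\g_{-\beta}$. By (F1), $\g_\beta xv_+\neq0$. Moreover,
$e_j^kxv_+=((\ad e_j)^kx)v_+$ for all $j$ and $k$, and this vanishes for $k>p_j$.

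\vskip1ex
\noindent
{\bf Case I, $p=1$ or $n=p$:} Take $v=xv_+$. By \eqref{bounds}, it only remains to
see that $e_i^{\lambda_i+1}v=0$. If $p=1$, this holds because $\lambda_i\geq1$. If
$n=p\geq2$, then $\beta-p\alpha_i$ is a root of degree zero, so $e_i^pv=0$ by
\eqref{levi}.

\vskip1ex
\noindent
{\bf Case II, $n>p\geq2$:} Here $\beta$ is real and $\beta\leq\delta$, and we take
$x=X_{-\beta}$. Let $\Gamma$ be the set of roots $\gamma$ with $\deg_i\gamma=1$. Since
$\deg_i\delta\geq n>1$, it is a finite set of real roots. For $z\in\g$, put
$\psi(z)=\sum_{\gamma\in\Gamma}[X_\gamma,z]X_{-\gamma}v_+$, and define
\begin{equation}\label{vector}
v=\psi(x)-\frac pr\,xv_+ .
\end{equation}
It suffices to prove the following three assertions.

\vskip1ex
(i) {\it $e_j^{p_j+1}v=0$ for $j\neq i$.} The spaces
$\bigoplus_{\gamma\in\Gamma}\g_{\gamma}$ and $\bigoplus_{\gamma\in\Gamma}\g_{-\gamma}$
are stable under $\ad e_j$ and are dual under the invariant form. So $e_j$ kills the
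tensor $\sum_{\gamma\in\Gamma}X_\gamma\otimes X_{-\gamma}$, and hence
$e_j\psi(z)=\psi([e_j,z])$. The assertion follows, since $(\ad e_j)^{p_j+1}x=0$.
(The weight $\beta-(p_j+1)\alpha_j$ has degree $n>0$, so it is not a negative root.)

\vskip1ex
(ii) {\it $e_i^pv=0$.} For $\gamma\in\Gamma$, the vector
$e_iX_{-\gamma}v_+=[e_i,X_{-\gamma}]v_+$ equals $v_+/r$ if $\gamma=\alpha_i$, by (F1),
and vanishes otherwise, by \eqref{levi}. So the Leibniz rule gives
$$e_i^p\psi(x)=\sum_{\gamma\in\Gamma}\big((\ad e_i)^p[X_\gamma,x]\big)X_{-\gamma}v_+
+\frac pr\big((\ad e_i)^px\big)v_+ .$$
The last term cancels in $e_i^pv$. Suppose that $(\ad e_i)^p[X_\gamma,x]\neq0$ for
some $\gamma\in\Gamma$. Then $\eta=\beta-\gamma$ is a positive root with
$\eta\leq\delta$ and $\deg_i\eta=n-1\geq p$. Further, $\eta-p\alpha_i$ lies in
$\Phi\cup\{0\}$ and has nonnegative coefficients, so $p':=p_i(\eta)\geq p$. Lemma
\ref{string}(a), applied to both $\eta$ and $\beta$, gives
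$$p'\leq r\qquad\text{and}\qquad p'\equiv n-1\equiv p-1\pmod r .$$
This is impossible, since $1\leq p-1<p'\leq r$.

\vskip1ex
(iii) {\it $X_\beta v\neq0$.} For $\gamma\in\Gamma$, write
$[X_\beta,[X_{-\beta},X_\gamma]]=m_\gamma X_\gamma$. Then $m_\gamma\geq0$. Indeed,
$X_\beta X_{-\beta}$ is a positive multiple of the element $ef$ for the copy of
$\mathfrak{sl}_2$ attached to the real root $\beta$, and $ef$ has nonnegative
eigenvalues on finite dimensional modules. Also $X_\beta X_{-\gamma}v_+=0$, since
$\deg_i(\beta-\gamma)>0$. Hence, by (F1),
$$X_\beta v=-\sum_{\gamma\in\Gamma}m_\gamma X_\gamma X_{-\gamma}v_+
-\frac pr\,X_\beta X_{-\beta}v_+
=-\frac1r\Big(\sum_{\gamma\in\Gamma}m_\gamma+\frac{pn}{r}\Big)v_+\neq0 .$$
This completes the proof.
\end{proof}

\section{Main Theorem on Root Components}

We can now prove Theorems I and II of the Introduction.

\begin{Thm}\label{mainthm}
Every Wahl triple $(\lambda,\mu,\beta)$ is good. In particular,
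$$V(\lambda+\mu-\beta)\subset V(\lambda)\otimes V(\mu).$$
\end{Thm}

\begin{proof}
Imaginary roots are covered by Proposition \ref{base}. A positive real root has the
form $\beta=\beta_0+k\delta$, where $k\geq0$ and
$\beta_0\in\mathring{\Phi}^+\cup(\delta-\mathring{\Phi}^+)$. Note that
$\beta_0\leq\delta$, as $\delta-\beta_0\in\Phi^+$. Since $\delta$ vanishes on the
simple coroots, \eqref{roots} shows that (P1) and (P2) depend only on $\beta$ modulo
$\delta$. So $(\lambda,\mu,\beta_0)$ is good by Proposition \ref{base}. Applying
Proposition \ref{shift} $k$ times, we see that $(\lambda,\mu,\beta)$ is good.

It follows that $\lambda+\mu-\beta$ is a weight of $M/\fn^-M$. The quotient
$V(\nu)/\fn^-V(\nu)$ is one dimensional of weight $\nu$. So, by (F4),
$V(\lambda+\mu-\beta)$ is a summand of $M$.
\end{proof}

\begin{Rmk}\label{remarks}
(a) Proposition \ref{base} also reproves Kumar's theorem \cite{Ku} on root components
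for $\mathring{\g}$. Given a Wahl triple for $\mathring{\g}$, extend $\lambda$ and
$\mu$ to weights of $\g$ of large level. This gives a Wahl triple for $\g$ with
$\beta\leq\delta$. Since $\deg_0\beta=0$, the resulting highest weight vector lies in
$U(\mathring{\g})v_\lambda\otimes U(\mathring{\g})v_\mu$.

(b) The theorem is false for the twisted algebra $A_2^{(2)}$. There
$\alpha_1(\alpha_0^\vee)=-4$ and $\alpha_0(\alpha_1^\vee)=-1$. The root
$\beta=3\alpha_0+\alpha_1$ takes the values $2$ and $-1$ on the simple coroots, so
$(\rho,\rho,\beta)$ is a Wahl triple. The weight space of $M/\fn^-M$ of weight
$2\rho-\beta$ is spanned by the classes of
$$v_\rho\otimes f_0^af_1f_0^{3-a}v_\rho\equiv
(-1)^af_0^av_\rho\otimes f_1f_0^{3-a}v_\rho,\qquad0\leq a\leq3 .$$
All of these vanish, since $f_0^2v_\rho=0$.
\end{Rmk}

\section{Surjectivity of the Gaussian map}

This section is an application of Theorem \ref{mainthm}, and is the only place where
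we use results of \cite{JK}. Let $V(\lambda)^\vee$ be the restricted dual of
$V(\lambda)$, and let $v_\lambda^*\in V(\lambda)^\vee$ be the weight vector dual to
$v_\lambda$. The conclusion of the next proposition is condition (b) of \cite{JK},
Proposition I.

\begin{Prop}\label{condb}
For every Wahl triple $(\lambda,\mu,\beta)$ with $\beta$ real, there exists
$$f\in\Hom_\fb\big(\C_{\lambda+\mu-\beta}\otimes V(\lambda)^\vee,V(\mu)\big)
\quad\text{such that}\quad X_\beta f(1\otimes v_\lambda^*)\neq0 .$$
\end{Prop}

\begin{proof}
Put $\nu=\lambda+\mu-\beta$. The tensor product of the forms (F2) is nondegenerate on
the finite dimensional weight space $M_\nu$. By Theorem \ref{mainthm}, some
$z\in M_\nu$ is orthogonal to $\fn^-M$ but not to $v_\lambda\otimes X_{-\beta}v_\mu$.
The first property gives $\fn^+z=0$, so $f(1\otimes\varphi):=(\varphi\otimes1)(z)$ is
a $\fb$-module map. The second gives
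$\langle f(1\otimes v_\lambda^*),X_{-\beta}v_\mu\rangle\neq0$, so
$X_\beta f(1\otimes v_\lambda^*)\neq0$.
\end{proof}

Let $\G$ be the maximal Kac--Moody group of $\g$, let $\cP$ be the standard parabolic
subgroup attached to $S\subset\{0,\dots,\ell\}$, and put $\X_\cP=\G/\cP$. Let
$\lambda,\mu\in\dom$ each vanish on $\alpha_j^\vee$ exactly when $j\in S$. They define
a line bundle $\cL=\cL(\lambda\boxtimes\mu)$ on $\X_\cP\times\X_\cP$. For a
$\cP$-stable Schubert variety $X_w^\cP\subset\X_\cP$, let $\cI_w$ be the ideal sheaf
of the diagonal in
$\hat{\X}_w^\cP=\G\times^\cP X_w^\cP\subset\X_\cP\times\X_\cP$. Let $\cI_\Delta$ be
the ideal sheaf of the diagonal in $\X_\cP\times\X_\cP$, and set
$\tilde{\cI}_\Delta^2=\varprojlim_w\cI_w^2$.

\begin{Cor}\label{gauss}
For every $\mathring{\g}$ and all $S,\lambda,\mu,w$ as above,
$H^q(\hat{\X}_w^\cP,\cI_w^2\otimes\cL)=0$ for $q>0$. Moreover, the Gaussian maps
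\begin{align*}
H^0(\hat{\X}_w^\cP,\cI_w\otimes\cL)&\to
H^0(\hat{\X}_w^\cP,(\cI_w/\cI_w^2)\otimes\cL),\\
H^0(\X_\cP\times\X_\cP,\cI_\Delta\otimes\cL)&\to
H^0(\X_\cP\times\X_\cP,(\cI_\Delta/\tilde{\cI}_\Delta^2)\otimes\cL)
\end{align*}
are surjective.
\end{Cor}

\begin{proof}
By \cite{JK}, Theorem III and Corollary IV, these statements hold whenever condition
(b) holds for all Wahl triples $(\lambda,\mu,\beta)$ with $\beta$ real. By
Proposition \ref{condb}, it always does.
\end{proof}

This confirms the expectation expressed in \cite{JK}, Remark 12.9(b).

\end{document}
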